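\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\CC}{{\cal C}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\val}{\operatorname{val}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{\em #2}}\label{#1}\end{equation}}

\title{List-critical graphs on surfaces without short contractible cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y proved that a $4$-critical graph drawn in a surface of Euler genus $g$ without contractible $(\le\!4)$-cycles consists of $O(g)$ vertices and of tubes with an explicit structure. Their constant exceeds $10^{22}$ and their proof uses a computer. We prove the same statement for graphs that are critical for arbitrary lists of size three, with the bound $1500g$ and without a computer. We also show that such a graph of girth at least $5$ has average degree greater than $64/19$, and thus at most $95g$ vertices. This confirms their guess that a constant of about $100$ suffices in that case.
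\end{abstract}

\section{Introduction}

Planar graphs of girth at least $5$ are $3$-colorable by Gr\"otzsch's theorem~\cite{grotzsch}, and even $3$-choosable by a theorem of Thomassen~\cite{thom-list}. On other surfaces, one asks for a description of the minimal obstructions. Let us call a graph $G$ \emph{list-critical} if there is an assignment $L$ of lists of size three such that $G$ is not $L$-colorable, while all its proper subgraphs are. When all the lists are equal, these are the $4$-critical graphs.

Thomassen~\cite{thom-surf} proved that each surface carries finitely many $4$-critical graphs of girth at least $5$. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} bounded their size linearly in the genus, and Postle~\cite{postle-list} extended this to lists using the theory of hyperbolic families~\cite{pt}.

\begin{theorem}[\cite{dkt,postle-list}]\label{thm-old5}
For some constant $K$, all list-critical graphs of girth at least $5$ in a surface of Euler genus $g$ have at most $Kg$ vertices.
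\end{theorem}

For $4$-critical graphs, Dvo\v{r}\'ak and Lidick\'y~\cite{dl} lowered the original estimate $K<10^{28}$ to $K<10^{21}$, and suggested that $K\approx100$ should be enough. Postle~\cite{postle-list} estimates the constant given by his method at around five million.

By Euler's formula, Theorem~\ref{thm-old5} would follow from a lower bound of $(5/3+\varepsilon)n$ on the number of edges of these graphs, where $n$ is the number of vertices. Kostochka and Yancey~\cite{ky} proved the bound $(5n-2)/3$ for all $4$-critical graphs. It was raised to $(5n+2)/3$ by Liu and Postle~\cite{lp} for girth $5$, and by Moore and Smith-Roberge~\cite{ms} for triangle-free graphs. Postle~\cite[Theorem~1.2]{postle-5} announced a bound with an unspecified $\varepsilon>0$ for $4$-critical graphs of girth $5$. We obtain $\varepsilon=1/57$, for arbitrary lists.

\begin{theorem}\label{thm-girth}
A list-critical graph of girth at least $5$ with $n$ vertices has at least $(32n+2)/19$ edges. If it is embedded in a surface of Euler genus $g$, then $n\le95g-196$.
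\end{theorem}

Call a cycle \emph{short} if its length is at most $4$. When short non-contractible cycles are allowed, the size is no longer bounded, as Thomas and Walls~\cite{tw} showed using the following graphs. A \emph{link} consists of two $4$-cycles $wayb$ and $wa'y'b'$ sharing only the \emph{center} $w$, and of the edge $yy'$, drawn so that $wayy'a'$ and $wbyy'b'$ bound faces. The class $\CC$ consists of the plane graphs formed by a sequence of nested $4$-cycles, in which every two consecutive cycles form a link, the other pairs are disjoint, and consecutive links have adjacent centers. With $k$ links, such a graph has $3k+4$ vertices and $5k+4$ edges. A \emph{tube} of an embedded graph is a closed annulus bounded by two disjoint $4$-cycles such that the subgraph drawn in it belongs to $\CC$.

The main result of~\cite{dl} says that for $4$-critical graphs without short contractible cycles, all but $(21K+104)g$ vertices lie inside tubes. Here $K$ is the constant $10^{28}$ or $10^{21}$ above, and the proof relies on a computer enumeration specific to ordinary coloring. We are not aware of any earlier version of this result for lists.

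\begin{theorem}\label{thm-main}
Let $G$ be a list-critical graph embedded in a surface of Euler genus $g$ with no short contractible cycle. Then $G$ has a subgraph $H$ such that
\begin{itemize}
\item $|V(H)|\le1500g$, and
\item each face of $H$ is either a face of $G$ or the interior of a tube of $G$.
\end{itemize}
\end{theorem}

Thus, lists create no new unbounded structure. The proofs of Theorems~\ref{thm-girth} and \ref{thm-main} use no computer and no result of~\cite{dl}. For $4$-critical graphs, combining our argument with the enumeration from~\cite{dl} reduces $1500g$ to $424g$. We do not claim that any of these constants is optimal. In particular, we do not reach $100g$ when short cycles are present.

\section{Preliminaries}

Graphs are simple. \emph{Multigraphs} may have loops and parallel edges, which count as cycles of length one and two. Identifying vertices never removes edges. To \emph{contract} a subgraph, we delete its edges and identify its vertices. A vertex is \emph{low} if it has degree three, and \emph{big} if its degree is larger. A \emph{diamond} consists of two triangles $ust$ and $vst$ with $u\ne v$ and a common edge $st$; its \emph{tips} are $u,v$ and its \emph{middle vertices} are $s,t$. We write $\beta(G)$ for the cycle rank of $G$, and $\phi(G)$ for the smallest size of a set of vertices meeting all cycles. For $S\subseteq V(G)$, let $e(S)$ be the number of edges with at least one end in $S$, and let
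$$\sigma(S)=3e(S)-5|S|.$$

Consider an embedded graph of minimum degree at least two with no short contractible cycle. For a face $F$, let $\ell(F)$ be the total length of its boundary walks and $\chi(F)$ its Euler characteristic. The \emph{excess} $\ex(F)=\ell(F)-5\chi(F)$ is non-negative. It is zero exactly when $F$ is a \emph{pentagon}, that is, a disk bounded by a $5$-cycle. Let $\Omega$ be a face of a subgraph, or the whole surface, and suppose that it contains $v_\Omega$ vertices, $e_\Omega$ edges, and faces of total excess $\ex(\Omega)$. Euler's formula gives
\begin{equation}\label{eq-euler}
3e_\Omega-5v_\Omega+\ex(\Omega)=\ell(\Omega)-5\chi(\Omega).
\end{equation}

Vertices with different lists cannot be identified, and so we replace colorings by the graph polynomial modulo three. For a multigraph $G$, let
$$P_G=\prod_{uv\in E(G)}(x_u-x_v)\quad\mbox{in}\quad\AAA=\mathbb F_3[x_v:v\in V(G)]/(x_v^3:v\in V(G));$$
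the sign is irrelevant. We say that $G$ is \emph{null} if $P_G=0$, and \emph{minimal null} if moreover no proper subgraph is null. For $S\subseteq V(G)$, the multigraph $G\langle S\rangle$ consists of $S$, a new vertex called the \emph{root}, and the edges with an end in $S$, where each end outside $S$ is replaced by the root. The set $S$ is \emph{irreducible} if $G\langle S'\rangle$ is null for every non-empty $S'\subseteq S$. The vertex set of a list-critical graph has this property (Lemma~\ref{lemma-irr}), and our results follow from two theorems on irreducible sets.

\begin{theorem}\label{thm-dens}
Let $S$ be a non-empty irreducible set in a multigraph $G$, and let $Z_1\subseteq Z\subseteq S$. Suppose that $Z$ meets all short cycles of $G[S]$, and that $Z_1$ meets all its diamonds and cycles of length at most two. Then
$$|S|\le19\sigma(S)+18|Z|+21|Z_1|.$$
The bound can be decreased by $57$ if some edge leaves $S$. Alternatively, it can be decreased by $6$ if $Z=\emptyset$.
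\end{theorem}

\begin{theorem}\label{thm-cyl}
Let $G$ be a graph drawn in the cylinder with no short contractible cycle, whose boundaries are disjoint short cycles $C_1$ and $C_2$. If $V(G)\setminus V(C_1\cup C_2)$ is irreducible, then $G$ has at most three disjoint tubes whose interiors contain all but at most $556$ vertices.
\end{theorem}

Section~\ref{sec-null} provides the reductions, and a lower bound on $e(S)$ in terms of $\phi(G[S])$. Theorem~\ref{thm-dens} is proved in Section~\ref{sec-dens} by the potential method of Kostochka and Yancey~\cite{ky}. As in~\cite{lp,postle-5}, the potential has a term that accounts for short cycles. Section~\ref{sec-cyl} deals with Theorem~\ref{thm-cyl}, and Theorems~\ref{thm-girth} and \ref{thm-main} are derived in Section~\ref{sec-main}.

\section{Properties of null graphs}\label{sec-null}

The cube of every linear form is zero in $\AAA$, and so any basis of linear forms can serve as the set of variables. This property is well known; see~\cite{npt} for related algebraic methods, and~\cite{ident} for another identification lemma for graph polynomials. It implies that for $F\in\AAA$ and $u\ne v$,
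\begin{equation}\label{eq-square}
(x_u-x_v)^2F=0\quad\mbox{if and only if}\quad F|_{x_u=x_v}=0.
\end{equation}
Since $(x_u-x_s)(x_u-x_t)=(x_u+x_s+x_t)^2-(x_s-x_t)^2$, a diamond $K$ with tips $u,v$ and middle vertices $s,t$ satisfies
\begin{equation}\label{eq-diamond}
P_K=\pm(x_u-x_v)^2P_{ust},\quad\mbox{where}\quad P_{ust}=\pm(x_u+x_s+x_t)^2(x_s-x_t).
\end{equation}

\begin{lemma}\label{lemma-ops}
Each of the following operations turns a null multigraph $G$ into a null multigraph.
\begin{itemize}
\item[(a)] Delete a vertex of degree at most two that is not incident with a loop.
\item[(b)] Given edges $ua$ and $ub$ with $u,a,b$ distinct, delete $ub$ and identify $a$ with $b$.
\item[(c)] Contract a subgraph $H$ that is not null.
\item[(d)] Given a subgraph $H$ and $a,b\in V(H)$ such that $H+ab$ is not null, delete $E(H)$, add a new triangle, and identify each vertex of $H$ with a suitably chosen vertex of the triangle. The choices for $a$ and $b$ are different.
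\item[(e)] Given low vertices $s,t$ with neighbors $t,b,s'$ and $s,b,t'$, respectively, where $b,s',t'\notin\{s,t\}$, delete $s,t$ and add an edge $s't'$.
\item[(f)] Delete an induced cycle of low vertices and, if it is odd, add an edge between any two of its neighbors.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take the coefficient of $x_v^{\deg v}$, where $v$ is the deleted vertex. For (b), write $P_G=Fyy'$ with $y=x_u-x_a$ and $y'=x_u-x_b$. Then $F$ lies in the ideal $(y^2,y'^2)$, and so $Fy$ vanishes when $y=y'$.

For (c) and (d), fix $r\in V(H)$ and let $\BB$ be the subalgebra generated by $y_v=x_v-x_r$ for $v\in V(H)$. The annihilator $I$ of $P_H$ in $\BB$ is a proper homogeneous ideal. Write $P_G=P_HF$. As $\AAA$ is free over $\BB$, we have $F\in I\AAA$. Hence $F$ vanishes when all $y_v$ are zero, which proves (c).

In (d) we have $x_a-x_b\notin I$. Choose a functional $\lambda$ on the linear forms of $\BB$ that vanishes on those in $I$, but not on $x_a-x_b$. Then $F$ vanishes modulo $t^2$ under the substitution $y_v=\lambda(y_v)t$. Let $\xi_0,\xi_1,\xi_2$ be the variables of the new triangle, put $t=\xi_1-\xi_0$, and replace each $x_v$ with $v\in V(H)$ by $\xi_{\lambda(y_v)}$. Modulo the ideal $(\xi_0+\xi_1+\xi_2,t^2)$ we have $\xi_i=\xi_0+it$, and so $F$ becomes an element of this ideal. By (\ref{eq-diamond}), the ideal annihilates the polynomial of the triangle.

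Finally, let $v_1\ldots v_k$ be an induced path of low vertices. Let $z_1,\ldots,z_k$ be the variables of their outside neighbors, and $z,z'$ those of the additional outside neighbors of $v_1$ and $v_k$. By induction on $k$, the coefficient of $\prod x_{v_i}^2$ in the product over the edges incident with the path is
$$\pm\bigl(z+z_1-z_2+\cdots+(-1)^{k-1}(z_k+z')\bigr).$$
This form annihilates the polynomial of the rest of $G$, and (e) is the case $k=2$. For (f), apply this to the cycle $C$ without one vertex $v$, so that $z=z'=x_v$. If $C$ is even, the form contains $\pm2x_v$, and taking the coefficient of $x_v^2$ gives $P_{G-V(C)}=0$. If $C$ is odd, then $z_1-z_2+\cdots-z_k$ annihilates $P_{G-V(C)}$. The sum of these forms for two consecutive choices of $v$ is the difference of the variables of two consecutive neighbors of $C$. Hence all such differences annihilate $P_{G-V(C)}$.
\end{proof}

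By (a), a minimal null multigraph other than the loop has minimum degree at least three. By (c), it is connected and has no cut-vertex. The loop, the triple edge and $K_4$ are minimal null, and we call them \emph{exceptional}.

\begin{lemma}\label{lemma-irr}
If $G$ is list-critical or minimal null, then $V(G)$ is irreducible. If $S$ is irreducible in a multigraph $G$, then its image is irreducible after contracting a subgraph of $G[S]$ that is not null.
\end{lemma}
\begin{proof}
Only the statement on list-critical graphs is not immediate from Lemma~\ref{lemma-ops}(c). Suppose that $S\ne\emptyset$ and $G\langle S\rangle$ is not null. Its polynomial depends only on the differences of the variables, and so it stays non-zero when the variable of the root is set to $0$. Hence the graph polynomial of $G[S]$ over the integers has a monomial with non-zero coefficient in which each $x_v$ has exponent at most $2-d_v$, where $d_v$ counts the neighbors of $v$ outside $S$. By the theorem of Alon and Tarsi~\cite{at}, $G[S]$ is colorable from any lists of sizes at least $3-d_v$. Thus an $L$-coloring of $G-S$ extends to $G$, a contradiction.
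\end{proof}

The next inequality is in the spirit of Stiebitz's theorem~\cite{stiebitz} on the components formed by the low and by the big vertices of a critical graph.

\begin{lemma}\label{lemma-forest}
If $S$ is irreducible, then $e(S)\ge2|S|-\phi(G[S])$, and the inequality is strict if some edge leaves $S$.
\end{lemma}
\begin{proof}
We first show that if $W$ is null and $W-D$ is a forest, then
$$\mu(R)=2|R|-|R\cap D|-|E(W[R])|\le0$$
for some non-empty $R\subseteq V(W)$. Take a counterexample with the fewest vertices. We can assume that it is minimal null, and then it has at least three vertices. Every proper subset $R$ with $|R|\ge2$ has $\mu(R)\ge2$, since if $\mu(R)=1$, then contracting $W[R]$ to a vertex of $D$ gives a smaller counterexample. In particular, $W$ is simple and $D$ is independent.

A vertex $u$ of degree at most one in $W-D$ therefore has distinct neighbors $a,b\in D$. Apply Lemma~\ref{lemma-ops}(b) and put the new vertex in $D$. The result has a non-empty set with $\mu\le0$, which must contain the new vertex. The corresponding set of $W$ has $\mu\le1$, and so it is $V(W)$. But then it also spans the deleted edge $ub$, and $\mu(V(W))\le0$, a contradiction.

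Now let $D$ be a smallest set meeting all cycles of $G[S]$. Apply the above to $G\langle S\rangle$, with the root added to $D$, and let $S_1=R\cap S$. Then $S_1\ne\emptyset$. At least $2|S_1|-|S_1\cap D|$ edges meet $S_1$ and avoid $S\setminus S_1$, and there are more if one of them leaves $S$. The lemma follows by induction applied to $S\setminus S_1$.
\end{proof}

With Lemma~\ref{lemma-ops} at hand, the proof of Kostochka and Yancey~\cite{ky} applies to null multigraphs. We include it for completeness.

\begin{lemma}\label{lemma-ky}
A minimal null multigraph $G$ satisfies $3|E(G)|\ge5|V(G)|-2$.
\end{lemma}
\begin{proof}
Let $\rho(R)=5|R|-3|E(G[R])|$, where $G$ is a smallest counterexample; thus $\rho(V(G))\ge3$ and $|V(G)|\ge6$. Let $R$ be a proper subset with $|R|\ge2$. Contract $G[R]$, take a minimal null subgraph $W$, and add its other vertices to $R$. The resulting set $R'$ has $\rho(R')\le\rho(R)-3$. By downward induction, $\rho(R)\ge6$. It follows that $G$ is simple and has no diamond, and that $G[R]+ab$ is not null for distinct $a,b\in R$.

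If $|R|\ge4$, then choose $a,b$ with neighbors outside $R$ and use Lemma~\ref{lemma-ops}(d) in place of the contraction. If $W$ has at least two vertices in the new triangle, then $\rho(R')\le\rho(R)-4$. Otherwise $W$ misses an edge leaving $R$, so either $R'\ne V(G)$ or $\rho(R')\le\rho(R)-6$. In all cases $\rho(R)\ge7$.

Let $uv$ be an edge with low ends, and let $a,b$ be the other neighbors of $u$. If they are not adjacent, then delete $u$ and identify $a$ with $b$. A minimal null subgraph of the result avoids $v$, and together with $u$ it gives a proper subset $R$ with $|R|\ge4$ and $\rho(R)\le6$. Hence $ab\in E(G)$. As there are no diamonds, each low vertex has at least two big neighbors. Moving $1/6$ from each big vertex to each low neighbor shows that the average degree is at least $10/3$, a contradiction.
\end{proof}

\section{The density of null graphs}\label{sec-dens}

A \emph{marking} of a multigraph $G$ consists of a set $Z$ of \emph{marked vertices} that meets all short cycles, and a set of edge-disjoint \emph{marked triangles} in $G[Z]$. The vertices outside $Z$ are \emph{plain}. Subgraphs inherit the marking. With $m(G)$ denoting the number of marked triangles, the \emph{potential} is
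$$p(G)=96|V(G)|-57|E(G)|-\sum_{z\in Z}(21-\deg z)+28m(G).$$
Equivalently, a plain vertex contributes $96$, a marked vertex $75$, and a marked triangle $28$, while an edge with $i$ marked ends contributes $-57+i$. Deleting an edge increases the potential by at least $27$.

As in~\cite{ms}, a \emph{kite} is a diamond whose middle vertices are low. A kite is \emph{poor of type 1} if it has exactly one marked vertex, which is then a middle one. It is \emph{poor of type 2} if it consists of a marked triangle and a plain tip. These kites have \emph{penalties} $8$ and $9$, respectively, and $\kappa(G)$ is the sum of the penalties. If $K_4\not\subseteq G$, then a middle vertex of a kite belongs to no other kite; in particular, the kites are edge-disjoint.

The triple edge has potential at most $3$. The potential of $K_4$ is $6$ if exactly two vertices are marked, $16$ if it has a marked triangle and a plain vertex, and at most $-2$ otherwise.

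\begin{lemma}\label{lemma-pot}
If a marked minimal null multigraph $G$ is not exceptional, then $p(G)\le\kappa(G)-6$.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and let $V=V(G)$. For $R\subseteq V$, put $p(R)=p(G[R])$, and let $\partial(R)$ be the number of edges from the plain vertices of $R$ to $V\setminus R$.

A \emph{reduct} is a loopless minimal null multigraph $W$ obtained from $G$ by identifying two or more vertices into a vertex $z$ and passing to a subgraph. Necessarily $z\in V(W)$. We mark $z$, and keep the marked triangles that survive. A poor kite of $W$ is \emph{old} if $z$ is not its middle vertex. Let $\kappa_0$ be the sum of the penalties of the old kites.

\claim{cl-reduct}{Each old kite comes from a diamond of $G$ with the same marking. We have $p(W)\le\kappa_0+7$, and $p(W)\le6$ if $\kappa_0=0$. If $z$ arises from two plain vertices, then no poor kite contains $z$.}
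\begin{proof}
A poor kite with tip $z$ has type 2, and its two edges at $z$ lie in a marked triangle. Thus they share their end in $G$ as well. If $W$ is not exceptional, then $p(W)\le\kappa_0+9-6$. If $W$ is a $K_4$ of potential $16$, then it has an old kite of type 2, and the other exceptional reducts have potential at most $6$. For the last statement, note that $z$ is in no marked triangle, and that splitting a vertex of a diamond in two always leaves a short cycle.
\end{proof}

\claim{cl-kite}{No parallel edges of $G$ have a plain end, and $G$ has no kite.}
\begin{proof}
Contracting a pair of parallel edges or a kite gives a reduct $W$, by Lemma~\ref{lemma-ops}(c), (\ref{eq-square}) and (\ref{eq-diamond}). Its old kites are poor kites of $G$. For parallel edges with a plain end, $p(W)\ge p(G)-96+112+1$, and so $p(G)\le\kappa(G)-10$.

Consider a kite $K$ with $i$ marked middle vertices and $j$ marked tips. Then
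$$p(W)-p(G)=\partial(V(K))-24+18i+19j-28m(K),$$
where $\partial(V(K))\ge3$ if $j=0$, and $\partial(V(K))\ge1$ if $j=1$. The difference is at least $14$ if $K$ is not poor, and at least $4$ if $K$ has type 2. In the latter case $\kappa(G)\ge\kappa_0+9$. In both cases, (\ref{cl-reduct}) gives $p(G)\le\kappa(G)-6$.

If $K$ has type 1, then $p(G)\le p(W)+3$ and $\kappa(G)\ge\kappa_0+8$. The edges at $z$ come from two plain vertices, so $W$ is not the triple edge, and $\kappa(W)=\kappa_0$. Hence we are done unless $W$ is a $K_4$ with exactly two marked vertices. In that case $G$ has a second kite of type 1, and $p(G)\le9\le\kappa(G)-6$.
\end{proof}

Consequently, $\kappa(G)=0$ and $p(G)\ge-5$.

\claim{cl-diamond}{No diamond of $G$ has a plain vertex.}
\begin{proof}
Choose such a diamond, with a marked tip if possible. Let $u,v$ be its tips and $s,t$ its middle vertices. Form $G'$ by deleting $vs$ and $vt$ and identifying $u$ with $v$ into a marked vertex $z$, of degree at least $4$. If $u,v$ are plain and $s,t$ are marked, then the edge $st$ is in no marked triangle by our choice, and we mark $zst$.

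The gain $\gamma=p(G')-p(G)$ is at least $27$ in this last case. It is at least $17$ if exactly one tip is marked, and at least $37$ if both $s$ and $t$ are plain. There remain two \emph{special} cases, in which exactly one of $s,t$ is marked. If both tips are marked, then $\gamma\ge-75+111-28=8$. If both are plain, then $\gamma\ge-117+113+4=0$.

By (\ref{eq-square}) and (\ref{eq-diamond}), $G'$ is null, and its minimal null subgraph $W$ contains all edges outside the triangle $zst$. As $G$ has no kite, $W$ misses at most one vertex, and each poor kite of $W$ has a middle vertex in $\{z,s,t\}$. Deleting $s$ or $t$ when it has degree two in $G'$ increases the potential by at least $7$, and by at least $16$ in the special cases. We obtain $p(G)\le-6$ in each of the following situations.
\begin{itemize}
\item If $W$ is not an induced subgraph of $G'$, then $p(G)+27\le p(W)\le21$.
\item If $W$ is $G'-s$ or $G'-t$, then $p(G)+24\le p(W)\le16$, except in the special case with plain tips. There, $z$ is in no marked triangle and no poor kite, and $p(G)+16\le p(W)\le6$.
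\item If $W=G'$, then $W$ is not exceptional. A poor kite must have tip $z$ and middle vertices $s,t$, and so there is none in the special cases. Hence $p(G)\le p(W)\le-6$ in these cases, and $p(G)+17\le p(W)\le3$ in the others.\qedhere
\end{itemize}
\end{proof}

Thus every reduct has potential at most $6$. For $R\subseteq V$, define
$$q(R)=p(R)-\partial(R)-p(G),$$
so that $q(V)=0$. Suppose that $v\notin R$ sends $j\ge2$ edges to $R$. Adding $v$ to $R$ decreases $q$ by $56j-96+(\deg v-j)$ if $v$ is plain. If $v$ is marked, the decrease is $55j-75-28i$, where $i\le j/2$ counts the marked triangles completed by $v$. Therefore,
\claim{cl-step}{the decrease is at least $17$ for a plain vertex and at least $7$ for a marked one; if $j\ge3$, it is at least $72$ and $62$, respectively.}

Call $R$ \emph{closed} if there is no such vertex $v$. Let $R\ne V$ be closed, with $|R|\ge2$. Replace $G[R]$ by a marked vertex $X$ or by a marked triangle $X$, according to Lemma~\ref{lemma-ops}(c) or (d), and let $W$ be a minimal null subgraph of the result. Let $R'=R\cup(V(W)\setminus V(X))$, a proper superset of $R$, and let $k$ be the number of edges of $G[R']$ that belong neither to $G[R]$ nor to $W$. Then
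\begin{equation}\label{eq-ext}
q(R)\ge q(R')+p(W\cap X)-p(W)+27k.
\end{equation}
Indeed, no marked triangle has exactly two vertices in $R$. Hence $G[R']$ without the $k$ edges has potential $p(R)+p(W)-p(W\cap X)-c$, where $c$ edges of $W$ had a plain end in $R$. Every other edge counted by $\partial(R)$ is counted by $\partial(R')$, or is one of the $k$ edges and then decreases the potential by at least $56$.

Downward induction using (\ref{cl-step}) and (\ref{eq-ext}), with $X$ a vertex, now gives the following.
\claim{cl-weak}{If $R\ne V$ and $|R|\ge2$, then $q(R)\ge62$. If also $|V\setminus R|\ge2$, then $q(R)\ge69$.}
Two parallel edges with marked ends would give $q\le45$, and a diamond of marked vertices $q\le58$. Hence $G$ is simple and has no diamond. A triangle is \emph{light} if all its vertices are low and exactly one is marked.

\claim{cl-pair}{Let $|S|\ge2$, and let $a,b\notin S$ be distinct vertices with neighbors in $S$. If $W$ is a minimal null subgraph of $G-S+ab$, then $a$ and $b$ are plain and $V\setminus V(W)$ induces a light triangle.}
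\begin{proof}
Let $R=V(W)$. The new edge lies in $W$ and in each of its kites, and $W$ is not exceptional. If $a$ or $b$ is marked, then $p(W)\le3$ and $q(R)\le3+56+5$, contrary to (\ref{cl-weak}). Thus both are plain and $\partial(R)\ge2$. Mark $a$ in $W$. A diamond minus an edge contains a short cycle, so $W$ has no poor kite and $p(W)\le-6$. Hence
$$p(R)\le-6+57+21-\deg_Wa\le69\quad\mbox{and}\quad q(R)\le72.$$

Suppose that $R$ is not closed. By (\ref{cl-step}) and (\ref{cl-weak}), $V\setminus R$ has two vertices, and adding them decreases $q$ by at most $10$ and $65$. This requires both to be marked, with all but one of their edges in marked triangles, contrary to $\partial(R)\ge2$.

Thus $R$ is closed. Contract $G[R]$ to a vertex $x$, and let $W'$ be a minimal null subgraph. By (\ref{eq-ext}), $W'$ is the whole contracted graph and $p(W')\ge3$. The vertex $x$ is not a middle vertex of a kite of type 2, since two of its edges are in no marked triangle. Hence $W'$ is a $K_4$ with two marked vertices.
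\end{proof}

\claim{cl-light}{Every triangle with two low vertices is light. All neighbors of a light triangle are big, and if $G$ has a light triangle, then $p(G)\le-4$.}
\begin{proof}
The first statement follows from Lemma~\ref{lemma-ops}(e) and (\ref{cl-pair}). Let $a,b,c$ be the neighbors of a light triangle $T$. By Lemma~\ref{lemma-ops}(f) and (\ref{cl-pair}), they are plain and $G-V(T)+ab$ has a spanning minimal null subgraph $W$. Thus $c$ is big, and so are $a$ and $b$ by symmetry. Either $\deg_Wa\ge4$ or $W$ omits an edge, and the estimate from the previous proof gives $p(G-V(T))\le68$. Finally, $p(G)=p(G-V(T))-72$.
\end{proof}

\claim{cl-gap}{Let $uvw$ be a path of plain low vertices, and let $R\subseteq V\setminus\{v,w\}$ have at least four vertices. Then $q(R)\ge89$, and $q(R)\ge94$ unless $R=V\setminus\{v,w\}$.}
\begin{proof}
Add vertices as in (\ref{cl-step}) until a closed set $R_1$ is reached. If $v,w\in R_1$, then (\ref{cl-step}) and (\ref{cl-weak}) give $q(R)\ge96$, unless $R=V\setminus\{v,w\}$, in which case $q(R)\ge17+72$.

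Suppose that $v$ or $w$ is outside $R_1$. Then $|V\setminus R_1|\ge2$. By (\ref{cl-light}), neither $v$ nor $w$ is in a light triangle. Choose distinct $a,b\in R_1$ with neighbors outside $R_1$. By (\ref{cl-pair}), $G[R_1]+ab$ is not null, and so we can apply (\ref{eq-ext}) to $R_1$ with a triangle $X$.

If $W\cap X$ is one vertex, then $W$ is a reduct that omits an edge leaving $R_1$ at $a$ or $b$. Hence $k\ge1$ or $R'\ne V$, and $q(R_1)\ge75-6+27$. Otherwise, $W$ is not exceptional, because $R_1$ is closed. For the same reason, each diamond of $W$ has at most one vertex in $X$. As in (\ref{cl-reduct}), a poor kite thus has a middle vertex that is isolated in $W\cap X$. If there is such an isolated vertex, then $p(W\cap X)-p(W)\ge150-21$. If not, then $p(W\cap X)-p(W)\ge88+6$.
\end{proof}

\claim{cl-path}{Let $uvw$ be a path of plain low vertices, and suppose that the other neighbors $a,b$ of $u$ are not adjacent. Then $a$ and $b$ are plain and lie in no triangle. The three edges that leave the path at $v$ and $w$ lead to big vertices, and if $a$ and $b$ are big, then one of them leads to a marked vertex.}
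\begin{proof}
Delete $u$ and identify $a$ with $b$ into $z$. By Lemma~\ref{lemma-ops}(a,b), the result contains a reduct $W$, which avoids $v$ and $w$. Let $H\subseteq G$ be formed by the edges of $W$ and the path $aub$. Put $R=V(H)$ and $k=|E(G[R])\setminus E(H)|$, so that $q(R)\le p(H)-\partial(R)-27k+5$.

If both $a$ and $b$ are marked, then $p(H)=p(W)+59$. If only $b$ is marked, then $p(H)=p(W)+79-c$, where $W$ uses $c$ edges at $a$, and $c+\partial(R)+k\ge3$. In both cases $q(R)\le87$, contrary to (\ref{cl-gap}). Thus $a$ and $b$ are plain. Then $W$ is not exceptional and $p(W)\le-6$ by (\ref{cl-reduct}). As $p(H)=p(W)+99-\deg_Wz$,
$$q(R)\le p(W)+104-\deg_Wz-\partial(R)-27k.$$
Counting the edges at $a$ and $b$ and the edge $uv$ gives $\deg_Wz+\partial(R)+k\ge5$, so $q(R)\le93$. By (\ref{cl-gap}), we have $R=V\setminus\{v,w\}$, $k=0$ and $\deg_Wz+\partial(R)\le9$. The three edges do not end in $a$ or $b$, as there is no short plain cycle. Their ends have degree at least three in $W$, and so they are big in $G$. If $a$ and $b$ are big, then $\deg_Wz\ge6$ and $\partial(R)\le3$, and so one of the ends is marked.

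Finally, suppose that $a$ lies in a triangle. Its image in $W$ has at least two marked vertices, and shares no edge with a marked triangle. Mark all its vertices and the triangle itself. This increases the potential by at least $10$. No poor kite arises, since $z$ is big and $G$ has no diamond. Hence originally $p(W)\le-16$, and $q(R)\le83$, a contradiction.
\end{proof}

Let $\Lambda$ be the set of plain low vertices.

\claim{cl-comp}{Each component $K$ of $G[\Lambda]$ is a star. At most four of the edges leaving $K$ end elsewhere than in big marked vertices.}
\begin{proof}
We can assume that $|V(K)|\ge3$. By (\ref{cl-light}), a triangle that meets $K$ has two big vertices. If $K$ contains a path $auvw$, then (\ref{cl-path}) applied to $uvw$ shows that $a$ is in no triangle, and then applied to $auv$ it shows that $w$ is big. Thus $K$ is a star with two or three leaves. If each leaf is in a triangle, then each leaf has a big marked neighbor, which suffices. Otherwise, we apply (\ref{cl-path}) with $u$ a leaf that is in no triangle.
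\end{proof}

Let $\zeta=\sum_{z\in Z}(\deg z-3)$. Let $J$ consist of the plain vertices of degree $4$ and, in case that $\zeta=0$, also of all marked vertices. Let $\tau$ be the largest size of a set $Y\subseteq J$ such that $G[\Lambda\cup Y]$ is a forest. Form a bipartite graph $B$ from $G[\Lambda\cup J]$ by contracting the components of $G[\Lambda]$ and subdividing the edges of $G[J]$. By (\ref{cl-comp}), its maximum degree is at most $4$.

Let us check that $B$ has no parallel edges. For plain vertices of $J$, this holds because there is no short plain cycle. If $\zeta=0$, then there are no marked triangles by (\ref{cl-light}). Hence $p(G)$ is divisible by three and at least $-3$, and so there are no light triangles. As the components of $G[\Lambda]$ then have at most two vertices, the marked vertices create no parallel edges either.

\claim{cl-greedy}{For no non-empty $F\subseteq J$ is $B[F\cup N_B(F)]$ $4$-regular. Furthermore, $|J|\le6\tau$, and the inequality is strict if $J$ contains a low vertex.}
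\begin{proof}
If this subgraph is $4$-regular, then $N_B(F)$ consists of $|F|$ components of $G[\Lambda]$. Together with $F$, they form a set $S$ with $e(S)=2|S|-|F|$ and $\phi(G[S])\le|F|-1$, contrary to Lemma~\ref{lemma-forest}.

Start with $F=J$ and repeat the following step while $F\ne\emptyset$. Choose a vertex of degree at most three in $B[F\cup N_B(F)]$, and a maximal non-empty $Y\subseteq F$ such that $Y\cup N_B(Y)$ induces a tree containing this vertex. Let $k=|Y|$ and $\nu=|N_B(Y)|\le3k+1$. At most $4\nu-(k+\nu-1)\le8k+4$ edges join $N_B(Y)$ to $F\setminus Y$. The chosen vertex lowers this bound by at least one, and by at least three if it belongs to $F$. By maximality, each vertex of $F\setminus Y$ incident with one of these edges is incident with at least two. Remove these vertices and $Y$ from $F$.

The step removes at most $5k+1\le6k$ vertices, and at most $5k$ if the chosen vertex is in $F$. The trees from different steps are disjoint and non-adjacent, and so the sizes of the sets $Y$ sum to at most $\tau$.
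\end{proof}

Let $n=|V|$, $m=m(G)$ and $\sigma=\sigma(V)$. Let $h$ and $h'$ be the numbers of plain vertices of degree $4$ and of degree at least $5$, respectively. Put $\Delta=\sum_{v\in V}(\deg v-3)\ge\zeta+h+2h'$. There is a set $D\supseteq Z$ of size $|Z|+h+h'-\tau$ meeting all cycles. We claim that
\begin{equation}\label{eq-D}
\Delta-\sigma=2n-|E(G)|\le|D|-m.
\end{equation}
If $Z=V$, this follows from $|E(G)|\ge3n/2$ and $m\le|E(G)|/3$. Otherwise, contract each component of the union of the marked triangles and use Lemmas~\ref{lemma-irr} and \ref{lemma-forest}. The contraction removes $3m$ edges, and decreases both $n$ and $|D|$ by the same amount, which is at most $2m$. This proves (\ref{eq-D}).

Since $p(G)=3\Delta-21\sigma-18|Z|+\zeta+28m$, eliminating $|Z|$ by (\ref{eq-D}) gives
\begin{equation}\label{eq-final}
p(G)\le-3\sigma-3(6\tau-h)-12h'-14\zeta+10m.
\end{equation}
Suppose that $\zeta>0$. By Lemma~\ref{lemma-ky} and (\ref{cl-greedy}), $p(G)\le6-14\zeta+10m$. Each marked triangle has two big vertices, and a big vertex $z$ lies in at most $2(\deg z-3)$ marked triangles. Hence $m\le\min\{\zeta,\binom\zeta2\}$, and $p(G)\le-6$, a contradiction.

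Thus $\zeta=m=0$ and $|J|=|Z|+h$. By (\ref{eq-D}), $\sigma\ge h+h'+\tau-|J|$, and (\ref{eq-final}) gives $p(G)\le-3(7\tau-|J|)-15h'$. Therefore $h'=0$, and $J\ne\emptyset$ since $G$ is not a forest. By (\ref{cl-greedy}), we get $\tau=1$, $|J|=6$ and $Z=\emptyset$, and so $G$ has girth at least $5$.

As $\tau=1$, every two vertices of $J$ have neighbors in a common component of $G[\Lambda]$, and thus $J$ is independent. Let $G[\Lambda]$ have $c_1$ components with one vertex and $c_2$ with two. Then $3c_1+4c_2=24$, and $c_1>0$ by (\ref{cl-greedy}). It follows that $3c_1+2c_2\ge18>\binom62$ paths of length two have both ends in $J$. Two of them form a $4$-cycle, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dens}]
Take a minimal null subgraph $W$ of $G\langle S\rangle$, remove its vertices from $S$, and repeat until nothing is left. The subgraphs obtained this way partition $S$ and use disjoint sets of edges. For each of them, let
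$$\theta(W)=96|V(W)\cap S|-57|E(W)|-18|V(W)\cap Z|-21|V(W)\cap Z_1|.$$
If $W$ is a loop, then $\theta(W)=0$. Otherwise, mark the root and the vertices of $Z$, and no triangles. The marked vertex of each poor kite is the root or belongs to $Z_1$. If $W$ contains the root, then the root contributes at least $78$ to $p(W)$, and Lemma~\ref{lemma-pot} gives $\theta(W)\le6-78$. If it does not, then $\theta(W)\le-6$, because an exceptional $W$ meets $Z_1$.

We now sum these inequalities and use $96|S|-57e(S)=|S|-19\sigma(S)$. An edge leaving $S$ is unused or belongs to a subgraph containing the root, which saves at least $57$. If $Z=\emptyset$, there are no loops, which saves $6$.
\end{proof}

\section{Graphs on the cylinder}\label{sec-cyl}

To apply Lemma~\ref{lemma-forest}, we need an upper bound on $\phi$. It comes from the theory of maximum genus, whose relation to $\phi$ is well known for cubic graphs (see~\cite{nss}).

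\begin{lemma}\label{lemma-parts}
Every graph $M$ has a family of disjoint connected subgraphs $P$ of minimum degree at least two such that $\phi(M)\le\sum_P(\beta(P)+1)/2$.
\end{lemma}
\begin{proof}
We can assume that $M$ is connected. Let $\xi$ be the minimum, over spanning trees $T$, of the number of components of $M-E(T)$ with an odd number of edges. By the theorems of Xuong~\cite{xuong} and Nebesk\'y~\cite{nebesky}, there is a set $A\subseteq E(M)$ such that $\xi=c+b-|A|-1$, where $M-A$ has $c$ components and $b$ of them have odd cycle rank. A connected graph with $k$ edges has a vertex cover of size $\lceil k/2\rceil$. Covering the edges outside an optimal tree gives $\phi(M)\le(\beta(M)+\xi)/2=\sum_P\lceil\beta(P)/2\rceil$, where $P$ runs over the components of $M-A$. It remains to delete vertices of degree at most one from them repeatedly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cyl}]
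Let $S=V(G)\setminus V(C_1\cup C_2)$; we can assume that $S\ne\emptyset$. The vertices of $S$ have degree at least three. Let $\ex(G)$ be the total excess of the faces in the cylinder. By (\ref{eq-euler}),
\begin{equation}\label{eq-budget}
\sigma(S)+\ex(G)\le\ell(C_1)+\ell(C_2)\le8.
\end{equation}

Cap the cylinder with two disks, and let $P\subseteq G$ be connected with minimum degree at least two. Only the faces of $P$ that contain a cap can have length less than $5$. Hence $3|E(P)|\le5|V(P)|-6$, and by Lemma~\ref{lemma-ky}, \emph{no subgraph of $G$ is null}. In particular, some edge leaves each non-empty subset of $S$. Euler's formula also gives
$$\tfrac32(\beta(P)+1)=|V(P)|-2-\tfrac12\sum_F(\ell(F)-5),$$
where the sum is over the faces of $P$. This is at most $|V(P)|$, and at most $|V(P)|-2$ if $P$ has no short cycle. By Lemmas~\ref{lemma-forest} and \ref{lemma-parts},
\claim{cl-sigma}{each non-empty $S'\subseteq S$ has $\sigma(S')\ge3+|S'|-3\phi(G[S'])\ge3$, and $\sigma(S')\ge4$ if $G[S']$ has no short cycle.}
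Thus $\ex(G)\le5$, and all faces are disks. Combining (\ref{cl-sigma}) with (\ref{eq-euler}), we get the following.
\claim{cl-disk}{An open disk in the cylinder bounded by a closed walk of length at most $8$ contains no vertex. It is a face, unless the length is $8$ and one edge splits it into two pentagons.}

One of the three cycles of a theta subgraph is contractible, and so they are not all short. In particular, $G$ contains no diamond and no $K_{2,3}$.

\claim{cl-meet}{Two distinct intersecting short cycles meet in one vertex or one edge. The region between them is an open disk whose boundary walk consists of their remaining edges.}
\begin{proof}
Their union has at most $8$ edges. If it had four or more faces, their lengths would be $3,3,5,5$. It would then consist of two edge-disjoint $4$-cycles with two common vertices and contain a triangle, and hence a diamond. Thus there are three faces, and the cycles meet in a path. If the path had two edges, we would get a theta subgraph with three short cycles.
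\end{proof}

Consequently, the short cycles are linearly ordered from $C_1$ to $C_2$, and a common vertex of two of them lies on all short cycles between them.

\claim{cl-tri}{Suppose that all faces incident with one side of a triangle are pentagons. Then at least two edges leave it on this side. If there are exactly two, then they are disjoint and lead to another triangle, with no vertex between the triangles.}
\begin{proof}
No pentagon contains the whole triangle $abc$, so there are edges at two of its vertices. If $aa'$ and $bb'$ are the only edges, then the faces are $a'acbb'$ and $a'abb'c'$ for some $c'$, and $a'b'c'$ is a triangle.
\end{proof}

A big vertex is \emph{wide} if it lies in no triangle and its faces contain at least $11$ other vertices. The \emph{support} of a vertex is the set of all vertices of its faces, and the support of a face is its vertex set. A \emph{defect} is a wide vertex or a face other than a pentagon, with support contained in $S$.

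\claim{cl-defect}{There are no three defects with pairwise disjoint supports.}
\begin{proof}
Suppose there are, and let $I$ be the set of those that are vertices. Apply Lemma~\ref{lemma-parts} to $G[S]-I$. The resulting subgraphs $P$ cut the open cylinder into $1+\sum_P\beta(P)$ regions. For a region $\Omega$ with $c$ boundary walks, let
$$\val(\Omega)=v_\Omega+\tfrac12(\ell(\Omega)-c)-2+\ex(\Omega)-3|I\cap\Omega|.$$
If $\Omega$ contains $f$ faces of $G$, then $v_\Omega-e_\Omega+f=2-c$, and (\ref{eq-euler}) shows that $\val(\Omega)=\frac32(f-c+\ex(\Omega)-2|I\cap\Omega|)$. Thus each value is a multiple of $3/2$. Let $j_0$ of the cycles $C_1,C_2$ have length $4$. Each $P$ contributes $\beta(P)+1$ boundary walks of total length $2|E(P)|$. Hence, by (\ref{eq-budget}) and (\ref{cl-sigma}),
$$\sum_\Omega\val(\Omega)=|S|-3|I|-\tfrac32\sum_P(\beta(P)+1)+\ex(G)+\tfrac12j_0\le\tfrac32(2+j_0).$$
To reach a contradiction, it suffices to show that $\val(\Omega)>\frac32(k+j-1)$ whenever $\Omega$ contains $k$ of the three defects and is incident with $j$ boundaries $C_i$ of length $4$.

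At most two boundary walks of $\Omega$ are short, so $\ell(\Omega)\ge5c-4$. If $N$ counts the vertices outside $I$ in the closure of $\Omega$, then
$$\val(\Omega)\ge\tfrac25(N-6)+\ex(\Omega)-2|I\cap\Omega|\ge\tfrac{12}5k+\tfrac85j-\tfrac{12}5.$$
Here we used that a face other than a pentagon has at least four vertices and excess at least one. The bound suffices if $k\ge2$, or if $k=1$ and $j\ge1$.

Let $k=0$. For $j=0$, we use $N\ge3$. For $j=1$, there is a second boundary walk, and $\val(\Omega)\ge1/2$. For $j=2$, there is a vertex inside $\Omega$ or a third boundary walk, and $\val(\Omega)\ge2$.

It remains to exclude that $k=1$, $j=0$ and $\val(\Omega)=0$. In this case all the estimates are tight. Thus $\Omega$ contains only pentagons and a single vertex $w$, which is wide, and it is bounded by two triangles and a $5$-cycle. By (\ref{eq-euler}), $e_\Omega=7$. The $5$-cycle is contractible and bounds a face by (\ref{cl-disk}), so each of its vertices has an edge in $\Omega$. The neighbors of $w$ are independent, and hence each triangle contains one of them. By (\ref{cl-tri}), each triangle has at least three edges in $\Omega$. The seven edges thus have at least $4+5+6$ ends, which is impossible.
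\end{proof}

A vertex is \emph{regular} if it is not wide, all its faces are pentagons, and its support is contained in $S$.

\claim{cl-link}{A regular big vertex $w$ that is in no triangle has degree $4$ and lies on exactly two short cycles. They form a link with center $w$.}
\begin{proof}
Let $k=\deg w$. The faces at $w$ contain $2k$ distinct paths of length two starting in $w$. They end in non-neighbors of $w$, and so they have at most $10-k$ different ends. No three have the same end. Hence $w$ lies on at least $3k-10\ge2$ cycles of length $4$. Since the faces at $w$ are pentagons, (\ref{cl-disk}) and (\ref{cl-meet}) show that any two such cycles share only $w$, and that one edge splits the disk between them into pentagons. As $w$ is in no triangle, they form a link. The disk contains no vertex, so there is no room for a third cycle, and $k=4$.
\end{proof}

\claim{cl-next}{Let $C=wayb$ be a $4$-cycle of a link whose center $w$ has degree $4$. If all vertices of $C$ are regular, then on its other side, $C$ belongs to a link with center $a$ or $b$ of degree $4$.}
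\begin{proof}
Suppose that a triangle meets $C$. By (\ref{cl-disk}) and (\ref{cl-meet}), the region between them is a pentagon containing three edges of $C$. It lies on the other side, and so $a$ or $b$ has degree two. Thus no triangle meets $C$.

If $a,y,b$ are all low, then only two edges $aa'$ and $bb'$ leave $C$ on the other side. The faces there are $a'awbb'$ and $a'aybb'$, and $a'\in S$ has degree two. Hence one of $a,y,b$ is big, and by (\ref{cl-link}) it is the center of a link on the other side of $C$. It is not $y$, since $w$ has no edge on that side.
\end{proof}

\claim{cl-run}{Let $A$ be the closed annulus between the first and the last of five or more disjoint short cycles. If all its vertices are regular, then $A$ is a tube.}
\begin{proof}
Suppose first that a big vertex of $A$ is in no triangle. At least one $4$-cycle of its link lies in $A$. No short cycle lies strictly between the two cycles of a link. Thus, repeated use of (\ref{cl-next}) produces a sequence of links that reaches both boundaries of $A$, as required.

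Suppose now that each big vertex of $A$ is in a triangle. By Lemma~\ref{lemma-ops}(f), $S$ contains no induced even cycle of low vertices. Hence each of the five cycles meets a triangle, and it shares an edge with it by (\ref{cl-disk}) and (\ref{cl-meet}). The same claims show that distinct triangles meeting $A$ are disjoint. We can therefore choose five consecutive triangles $T_1,\ldots,T_5$ in $G[S]$ that are disjoint, such that all faces between them are pentagons, and the set $K_i$ of vertices strictly between $T_i$ and $T_{i+1}$ consists of low vertices for $1\le i\le4$.

If $K_i=\emptyset$, then by (\ref{eq-euler}) and (\ref{cl-tri}), exactly two edges join $T_i$ to $T_{i+1}$, and they are disjoint. Suppose that $K_i\ne\emptyset$, and let $\beta=\beta(G[K_i])$. There is no short cycle in $G[K_i]$. By (\ref{eq-euler}) and (\ref{cl-sigma}), $G[K_i]$ is connected, no edge joins $T_i$ to $T_{i+1}$, and $\sigma(K_i)=6$. This means that $|K_i|=3+3\beta$ and that $5+\beta$ edges leave $K_i$. By (\ref{cl-tri}), at least three go to each triangle, so $\beta\ge1$.

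Furthermore, (\ref{cl-sigma}) gives $\phi(G[K_i])\ge\beta$. Hence $G[K_i]$ has no theta subgraph, since deleting its branch vertex would decrease the cycle rank by two. The cycles of $G[K_i]$ are thus disjoint, and $5\beta\le3+3\beta$. It follows that $G[K_i]$ is a $5$-cycle with a pendant vertex, and that the $5$-cycle has neighbors in both triangles.

Let $S^+=K_3$ if $K_3\ne\emptyset$, and $S^+=V(T_4)\cup K_4$ otherwise. Define $S^-$ symmetrically on the other side of $T_3$, and consider the null multigraph $G\langle S^-\cup V(T_3)\cup S^+\rangle$. By Lemma~\ref{lemma-ops}(f,a), we can replace a non-empty set $K_i\subseteq S^+$ by one edge from $T_i$ to the root.

If $K_3=\emptyset$, then let $T_4=abc$, where $c$ has no neighbor in $T_3$. After adding one edge in case that $K_4\ne\emptyset$, we can assume that the root is joined to $T_4$ by two edges, at $a$ and $c$. Lemma~\ref{lemma-ops}(e) applied to $b,c$, followed by deleting $a$, again leaves one edge from $T_3$ to the root. We treat $S^-$ in the same way. What remains is $T_3$ with two edges to the root. It is not null by Lemma~\ref{lemma-ops}(a), a contradiction.
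\end{proof}

Let $Q_1,\ldots,Q_k$ be a largest family of disjoint short cycles in $G[S]$, listed in order. Call $i\in\{2,\ldots,k-1\}$ \emph{bad} if some vertex on $Q_i$ or strictly between $Q_{i-1}$ and $Q_i$ is not regular. Such a vertex gives a defect with support in the closed annulus between $Q_{i-1}$ and $Q_{i+1}$. By (\ref{cl-defect}), the bad indices are covered by two intervals of three integers.

After removing these intervals and the indices $1$ and $k$, at most three intervals remain. By (\ref{cl-run}), those with at least five elements give disjoint tubes; let $t\le3$ be their number. By the choice of $k$, at most $8+4(3-t)$ disjoint short cycles of $G[S]$ avoid the tubes. All such cycles can be met by the same number of vertices. Indeed, take the first one, choose its common vertex with the last one that meets it, discard the cycles through this vertex, and repeat.

Contract the subgraph in each tube. Each contraction increases $\sigma(S)$ by $3$, and the image $S^*$ of $S$ is irreducible by Lemma~\ref{lemma-irr}. Let $Z_1$ consist of the $t$ new vertices, and let $Z$ consist of $Z_1$ and the vertices just chosen. By Theorem~\ref{thm-dens},
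$$|S^*|\le19(8+3t)+18(20-3t)+21t-57=455+24t.$$
Hence at most $8+|S^*|+7t\le556$ vertices lie outside the interiors of the tubes.
\end{proof}

\section{The main result}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
Let $G$ be the graph. By Lemma~\ref{lemma-irr} and Theorem~\ref{thm-dens} with $Z=\emptyset$, we have $n\le19\sigma(V(G))-6$, that is, $19|E(G)|\ge32n+2$. If $G$ is embedded, then $\sigma(V(G))\le5g-10$ by (\ref{eq-euler}), and so $n\le95g-196$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a maximal family of disjoint short cycles of $G$. At most $g$ of them are one-sided. Cut the surface along the two-sided ones, and glue together the pieces that are annuli along their common boundaries. If they would close up into the whole surface, omit one of them. A \emph{block} is the subgraph drawn in one of the resulting closed annuli, or a cycle of the family that lies in none of them. The blocks are pairwise disjoint, and each short cycle meets one of them.

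At most $2g$ blocks are two-sided. This is clear if the annuli closed up. Otherwise, consider the remaining pieces, none of which is a disk. At most $g$ of them are M\"obius bands. Each of the others has Euler characteristic $\chi<0$ and at most $-3\chi$ boundary components. Thus there are at most $4g$ boundary components in total, two for each two-sided block.

Let $t\le3g$ be the number of blocks. No block is null, as we observed in Section~\ref{sec-cyl}. By (\ref{eq-euler}), each block $B$ satisfies $5|V(B)|-3|E(B)|\le8+\ex(B)$, where $\ex(B)$ is the total excess of the faces inside it, and $\sigma(V(G))\le5g-10-\sum_B\ex(B)$. Contracting all blocks therefore gives a multigraph $G^*$ with $\sigma(V(G^*))\le5g-10+3t$, whose vertex set is irreducible by Lemma~\ref{lemma-irr}. Apply Theorem~\ref{thm-dens} with $Z=Z_1$ consisting of the new vertices. The number of vertices of $G$ outside the blocks is at most
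$$19(5g-10+3t)+39t-t\le380g.$$

Apply Theorem~\ref{thm-cyl} to each block that is not a single cycle, and let $H$ be obtained from $G$ by deleting the vertices and edges in the interiors of the resulting tubes. The faces of $H$ are as required, and
$$|V(H)|\le380g+4g+556\cdot2g\le1500g.\qedhere$$
\end{proof}

If $G$ is $4$-critical, then each block drawn in an annulus is critical with respect to its boundary cycles. By the computer-assisted classification of Dvo\v{r}\'ak and Lidick\'y~\cite[Corollary~23 and the proof of Lemma~24]{dl}, it belongs to $\CC$ or has at most $20$ vertices. Using $20$ in place of $556$ gives the bound $424g$ mentioned in the introduction.

\end{document}
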